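\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title{Twisted L-functions with bounded gaps between zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Generalized Riemann Hypothesis, we construct in each degree
$d\ge 11$ an L-function which meets all the hypotheses of Conrey, Iwaniec and
Soundararajan, including the Riemann Hypothesis for every Dirichlet twist, and
whose twists have no gap between zeros longer than $d/(d-2)+o(1)$ times the
average. Thus their constant for large gaps cannot be improved by more than
$O(d^{-3})$, and the GUE law fails in their class. Their constant for small
gaps is optimal to the same accuracy if poles are allowed on the critical line.
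\end{abstract}

\maketitle

\section{Introduction}

We show that, on the Generalized Riemann Hypothesis (GRH), there are
L-functions of every degree $d\ge 11$ whose Dirichlet twists all have their
zeros on the critical line, with no gap longer than $d/(d-2)+o(1)$ times the
average. Here ``L-function'' has the meaning given to it by Conrey, Iwaniec
and Soundararajan \cite{CIS}: an Euler product whose twists are entire and
have functional equations, and whose Rankin--Selberg series has a simple pole.
For large $d$ the gaps of such a function can be made to follow, as closely as
we please, any distribution of mean one.

Since the work of Montgomery \cite{Mo} and of Rudnick and Sarnak \cite{RS} it
has been expected that the zeros of a primitive L-function obey the GUE law.
The normalized gaps should then be both arbitrarily small and arbitrarily
large. Small gaps were sought in part for their bearing on class numbers
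\cite{CI}. What is known is far weaker. For $\zeta(s)$, on the Riemann
Hypothesis, the lower limit is at most $1/2$ by Bondarenko and Heap \cite{BH},
and the upper limit exceeds $3.63$ by Durkan and Pearce-Crump \cite{DP}. For
the twists of an L-function of degree $d$, the asymptotic large sieve
\cite{ALS} leads in \cite{CIS} to gaps of about $1-2/d$ and $1+2/d$.

One would like to know whether this deterioration with the degree is only a
defect of the proof. Limits of one particular method are given in \cite{GTT}.
Point processes which share the known correlations of the zeros without
obeying the GUE law are given in \cite{LR}, but they are not the zeros of an
Euler product. Our examples show that for large gaps the deterioration is
real: no argument from the hypotheses of \cite{CIS} can improve even the
coefficient of $1/d^2$.

The main step is to prescribe the spacing of the zeros of all the twists of
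one Euler product at the same time. It draws on two earlier ideas. The first
is that a short Euler product plus its reflection has well spaced zeros on the
critical line; see Gonek \cite{Go}, and Stark \cite{St} for the same mechanism
in Epstein zeta-functions. Such a sum need not have an Euler product. The
second is that zeros in $\Re s>1/2$ can be imposed on an Euler product through
the choice of its coefficients at the primes; see Seip \cite{Se}, Bochkov and
Romanov \cite{BR}, and Andersson \cite{An}. Those products are not required to
have functional equations. We obtain both properties, for all twists together,
from a fixed point argument.

We should say plainly what is not proved. Our functions are not attached to
cusp forms, so they cast no doubt on the GUE conjecture for cusp forms, and
they give nothing new for $\zeta(s)$. The example with bounded gaps is
primitive in the sense of \cite{CIS}, which is a condition on the
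Rankin--Selberg series, but it is a product of two Euler products. Finally,
our extremal example for small gaps has poles on the critical line, and we do
not know whether there is an entire one.

\section{Statement of results}

Our assumptions on an L-function $L_f(s)$ of degree $d$ are listed in the next
section. They are the Euler product (E), the functional equations (F), the
Riemann Hypothesis for the twists (Z), and the Rankin--Selberg condition (R).
For a primitive character $\chi \bmod q$ let
$\dots\le\gamma_n\le\gamma_{n+1}\le\dots$ be the ordinates of the non-trivial
zeros of $L_f(s,\chi)$, counted with multiplicity. The normalized gaps are
$$
\delta_n(\chi)=(\gamma_{n+1}-\gamma_n)\,
\frac{d\log\big(q(3+|\gamma_n|)\big)}{2\pi}.
$$
Let $\underline{\delta}(f)$ and $\overline{\delta}(f)$ be their lower and upper
limits as $q+|\gamma_n|\to\infty$. This covers the low zeros for large moduli
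as well as the high zeros of each twist.

Define $\mu_d$ and $\lambda_d$ by
$$
\mu_d+2\int_0^{\mu_d/d}\Big(\frac{\sin\pi v}{\pi v}\Big)^2dv=1,\qquad
\lambda_d-2\int_0^{\lambda_d/d}\Big(\frac{\sin\pi v}{\pi v}\Big)^2dv=1 .
$$
The theorem of \cite{CIS} gives $\underline{\delta}(f)\le\mu_d$, and it is
indicated there that the same method gives $\overline{\delta}(f)\ge\lambda_d$.
Since the integrand is $1+O(v^2)$, we have
$$
\mu_d=\frac{d}{d+2}+O(d^{-3}),\qquad \lambda_d=\frac{d}{d-2}+O(d^{-3}).
$$

From now on GRH means the Riemann Hypothesis for the Dirichlet L-functions and
for the Dirichlet twists of the cusp form $\Delta$ of weight $12$ and level $1$.

\begin{thm}\label{main}
Assume GRH and let $d\ge 11$.

{\rm (i)} There is an $L_f$ of degree $d$ and level $1$ which satisfies
{\rm (E), (F), (Z), (R)} and has
$$\overline{\delta}(f)\le \frac{d}{d-2}.$$

{\rm (ii)} There is an $L_f$ of degree $d$ and level $1$ which satisfies the
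same assumptions, except that its twists may have poles on the critical line,
and has
$$\underline{\delta}(f)\ge \frac{d}{d+2}.$$
\end{thm}

For $d=11$ these bounds are about $1.222$ and $0.846$, while $\lambda_{11}$ and
$\mu_{11}$ are about $1.219$ and $0.847$. Part (ii) is relevant to \cite{CIS}
because a pole on the critical line would enter the sum over zeros used there
with a minus sign, which only helps in finding small gaps.

\begin{thm}\label{law}
Assume GRH. Let $\nu$ be a probability measure on $[0,\infty)$ with mean $1$,
and let $\epsilon>0$. For each sufficiently large $d$ there is an $L_f$ of
degree $d$ and level $1$, satisfying {\rm (E), (F), (Z), (R)}, with the
following property. If $\chi \bmod q$ is primitive, $T\ge1$, and $qT$ is
sufficiently large, then the distribution of the $\delta_n(\chi)$ with
$0\le\gamma_n\le T$ is within $\epsilon$ of $\nu$ in the L\'evy metric.
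\end{thm}

If (R) is dropped we can prescribe every gap.

\begin{thm}\label{pattern}
Let $1/2\le\Theta<1$ and suppose that no Dirichlet L-function vanishes in
$\Re s>\Theta$. Let $(g_n)_{n\in\mathbb Z}$ be a non-negative sequence with
period $k$ and mean $1$, and let $d>4k/(1-\Theta)$ be an integer. There is an
$L_f$ of degree $d$ and level $1$ satisfying {\rm (E), (F), (Z)} such that,
with a suitable indexing of the zeros of each twist,
$$\delta_n(\chi)=g_n+o(1)\qquad\text{as } q+|\gamma_n|\to\infty .$$
\end{thm}

So on GRH, in every degree $d\ge9$, all the normalized gaps of all the twists
can tend to $1$. The value $\Theta=7/8$ is established in the preprint
\cite{OAI}. With it the same conclusion holds without GRH for $d\ge33$.

In the last section we give an example of level $3$ with
$\overline{\delta}(f)\le d/(d-1)<\lambda_d$. It shows that the inequality
$\overline{\delta}(f)\ge\lambda_d$ needs a hypothesis on the twists whose
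modulus is not coprime to the level.

\section{Basic assumptions}

Write $s=\sigma+it$ and $\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2)$. For any
function $F$ put $F^*(s)=\overline{F(1-\overline s)}$. We count the character
modulo $1$ as primitive. For $L_f(s)=\sum\lambda_f(n)n^{-s}$ the twists are
$L_f(s,\chi)=\sum\lambda_f(n)\chi(n)n^{-s}$. The assumptions for degree $d$ and
level $N$ are these.

{\sc Assumption E.} For $\sigma>1$,
$$L_f(s)=\prod_p\prod_{j=1}^d\big(1-\alpha_j(p)p^{-s}\big)^{-1},
\qquad |\alpha_j(p)|=1 .$$

{\sc Assumption F.} For each primitive $\chi\bmod q$ with $(q,N)=1$ there are
numbers $\kappa_j(\chi)\ge0$, bounded as $\chi$ varies, such that
$$\Lambda_f(s,\chi)=(q^dN)^{s/2}\prod_{j=1}^d
\Gamma_{\mathbb R}\big(s+\kappa_j(\chi)\big)\,L_f(s,\chi)$$
is entire of order $1$ and satisfies
$\Lambda_f=\epsilon_\chi\Lambda_f^*$ with $|\epsilon_\chi|=1$.

{\sc Assumption Z.} All zeros of these $\Lambda_f(s,\chi)$ have $\sigma=1/2$.

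{\sc Assumption R.} The series $R(s)=\sum|\lambda_f(n)|^2n^{-s}$ continues
holomorphically to $\sigma>1/2$, apart from a simple pole at $s=1$. It has a
standard zero-free region, and
$$\sum_{p\le x}|\lambda_f(p)|^2\frac{\log p}{p}=\log x+O(1).$$

Together these imply all the hypotheses of \cite[\S3]{CIS}, where the
Ramanujan bound in (E) is not required. In Theorem \ref{main}(ii) each
$\Lambda_f(s,\chi)$ is instead a quotient of two entire functions of order $1$
whose zeros all have $\sigma=1/2$.

\section{The method}

Fix $\Theta$ and $(g_n)$ as in Theorem \ref{pattern}, and an integer $D$ with
$m=D/k>4/(1-\Theta)$. We shall construct a function $L(s)$ with functional
equations of degree $D$. Choose positive $a,b,A,\tau$ with
\begin{equation}\label{par}
\frac2m<a<b<\frac{1-\Theta}{2},\qquad ma=A+3\tau,\qquad A>2 .
\end{equation}
In particular $b<1/4$. We work in the strips
$$U=\{\tfrac12+a<\sigma<\tfrac12+b\},\qquad V=\{|\sigma-\tfrac12|<b\}.$$

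For each primitive $\chi\bmod q$ prescribe a number $\epsilon_\chi$ of modulus
$1$ and shifts $\kappa_1(\chi),\dots,\kappa_D(\chi)\ge0$, bounded as $\chi$
varies. Our only other requirement is that $\kappa_1(\chi)\ge\kappa_0$, where
$\kappa_0$ is a large constant to be chosen. In particular the root numbers
may be given their usual shape in terms of Gauss sums. Put
\begin{align*}
\Gamma(s,\chi)&=q^{Ds/2}\prod_{j=1}^D\Gamma_{\mathbb R}\big(s+\kappa_j(\chi)\big),\\
\fq=\fq(\chi,t)&=q\prod_{j=1}^D\big(3+\kappa_j(\chi)+|t|\big)^{1/D}.
\end{align*}
Then $\fq\ge q(3+|t|)$ and $\fq\ge\kappa_0^{1/D}$. Until $\kappa_0$ is chosen,
implied constants are independent of $\kappa_0$ and of the prescribed data.

The quotient $\Gamma(1-s,\chi)/\Gamma(s,\chi)$ has no zeros or poles in $V$. So
there is a holomorphic $Y_\chi$ in $V$ with
$$Y_\chi(s)^k=\epsilon_\chi\,\frac{\Gamma(1-s,\chi)}{\Gamma(s,\chi)} .$$
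It has modulus $1$ on the critical line, whence $Y_\chi Y_\chi^*=1$. Stirling's
formula, followed by a horizontal integration, gives
\begin{equation}\label{Y}
\frac{Y_\chi'}{Y_\chi}(s)=-m\log\fq+O(1),\qquad
|Y_\chi(s)|\asymp\fq^{-m(\sigma-1/2)}\qquad(s\in V).
\end{equation}

Choose real $\theta_n$ with $\theta_{n+1}=\theta_n-2\pi g_n/k$, so that
$\theta_{n+k}=\theta_n-2\pi$. After adding a constant to all of them we may
suppose that $\prod_{j=1}^k(-e^{i\theta_j})=1$. Then
\begin{equation}\label{Phi}
\Phi(z)=\prod_{j=1}^k(1-ze^{-i\theta_j})\quad\text{satisfies}\quad
z^k\,\overline{\Phi(1/\overline z)}=\Phi(z).
\end{equation}

We look for one Euler product $L(s)$ whose twists all have the form
\begin{equation}\label{form}
L(s,\chi)=e^{E_\chi(s)}\,\Phi\big(B_\chi(s)\big),\qquad
B_\chi=Y_\chi\exp\Big(\frac{E_\chi^*-E_\chi}{k}\Big),
\end{equation}
where $E_\chi$ is holomorphic in $V$ and small compared with $\log\fq$. The
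right side automatically has the functional equation and the desired zeros.

In $U$ the logarithm of (\ref{form}) says that a sum over primes differs from
$\log\Phi(B_\chi)$ by a function which continues to $V$. Given such
differences, one for each $\chi$, we can write down suitable coefficients
explicitly, provided that the differences are summable over $\chi$ and $t$.
This is the source of the condition $ma>2$. The part of the coefficients meant
for one character disturbs every other twist, but the disturbance continues to
$V$ because $1-2b>\Theta$. The differences depend in turn on the coefficients,
though only weakly, so we can solve for both by iteration.

\section{Sums over primes}

Fix $p_0\ge1$. For primitive characters $\chi$ and $\psi$ with moduli $q_\chi$
and $q_\psi$ let
$$P(z;\chi,\psi)=\sum_{p>p_0}\frac{\chi(p)\overline{\psi}(p)\log p}{p^z}
\qquad(\Re z>1).$$

\begin{lem}\label{P}
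The function $P(z;\chi,\psi)-\mathbf 1_{\chi=\psi}/(z-1)$ continues
holomorphically to $\Re z>\Theta$. There is an $\eta\in(0,1)$ such that for
$\Re z\ge1-2b$ it is
$$\ll\big(\log (q_\chi q_\psi(3+|\Im z|))\big)^{\eta}.$$
\end{lem}

\begin{proof}
Let $\xi$ be the primitive character inducing $\chi\overline\psi$. It is
trivial exactly when $\chi=\psi$. The difference between $P$ and the Dirichlet
series $-L'/L(z,\xi)$ comes from the higher prime powers, the primes
$p\le p_0$, and the primes dividing $q_\chi q_\psi$. It is holomorphic for
$\Re z>1/2$, which gives the continuation.

Write $\mathcal L=\log(q_\chi q_\psi(3+|\Im z|))$ and fix $\Theta_1$ with
$\Theta<\Theta_1<1-2b$. For $\Re z\ge\Theta_1$ the difference just described is
$O(\mathcal L)$. In the partial fraction formula for $L'/L(z,\xi)$
\cite[Proposition 5.7]{IK} there are $O(\mathcal L)$ nearby zeros, each at
distance at least $\Theta_1-\Theta$. So our function is $O(\mathcal L)$ for
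$\Re z\ge\Theta_1$. It is $O(1)$ for $\Re z\ge2$. Apply the three circles
theorem with center $3+i\Im z$ and radii $1$, $2+2b$, $3-\Theta_1$. This gives
the bound with $\eta=\log(2+2b)/\log(3-\Theta_1)$.
\end{proof}

We also need an Euler factor with a prescribed linear term. For $c=u+iv$ with
$u,v$ real and $|c|\le1$, put
$$W(c,x)=\frac{1-x^4}{(1-ux+x^2)(1-ivx-x^2)} .$$
The reciprocal roots of the denominator are
\begin{equation}\label{roots}
\tfrac12\big(u\pm i\sqrt{4-u^2}\big),\qquad
\tfrac12\big(iv\pm\sqrt{4-v^2}\big),
\end{equation}
and all have modulus $1$. Note that $W(0,x)=1$.

\begin{lem}\label{W}
Write $\log W(c,x)=cx+r(c,x)$. For $|c|,|c'|\le1$ and $|x|\le2^{-1/4}$,
$$r(c,x)-r(c',x)\ll|c-c'|\,\big((|c|+|c'|)|x|^2+|x|^3\big).$$
\end{lem}

\begin{proof}
Let $s_j(c)$ be the sum of the $j$-th powers of the numbers (\ref{roots}).
Then $\log W(c,x)=\sum_{j\ge1}(s_j(c)-s_j(0))x^j/j$. We have $s_1(c)=c$ and
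$s_2(c)=u^2-v^2$. The numbers (\ref{roots}) are Lipschitz functions of $c$, so
$s_j(c)-s_j(c')\ll j|c-c'|$. We use this for $j\ge3$.
\end{proof}

Finally, fix power series $H_p(x)=\exp\big(\sum_{j\ge1}h(p,j)x^j\big)$, one for
each prime, such that
\begin{equation}\label{H}
\sum_p\sum_{j\ge1}|h(p,j)|\,p^{-j\sigma}<\infty\qquad\text{for }\sigma>1/4 .
\end{equation}
They will serve to adjust the local degrees. Implied constants may depend on
them and on $p_0$. Our Euler product will be
\begin{equation}\label{L}
L(s,\chi)=\prod_pH_p\big(\chi(p)p^{-s}\big)
\prod_{p>p_0}W\big(c_p,\chi(p)p^{-s}\big),
\end{equation}
where the numbers $c_p$ do not depend on $\chi$.

\section{Two Propositions}

Let $\mathcal B$ be the Banach space of families $G=(G_\chi)$ of holomorphic
functions in $U$, indexed by all the primitive characters, with
$$\|G\|=\sup_\chi\,\sup_{s\in U}\,|G_\chi(s)|\,\fq(\chi,t)^A<\infty .$$

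{\sc Problem A.} Given $G\in\mathcal B$, find $c_p$ such that, for every
$\chi$, the function $\sum_{p>p_0} c_p\chi(p)p^{-s}-G_\chi(s)$ continues to $V$.

{\sc Problem B.} Find $G$ for which these $c_p$ make (\ref{L}) satisfy
(\ref{form}).

\subsection{Solution of Problem A}
There are at most $q$ characters modulo $q$, and $A>2$. Therefore
\begin{equation}\label{sum}
\sum_\psi\int_{-\infty}^\infty\fq(\psi,t)^{-A}\log\fq(\psi,t)\,dt\ll1 .
\end{equation}
Throughout, $\beta$ denotes a number with $\frac12+a<\beta<\frac12+b$. For
$p>p_0$ define
\begin{equation}\label{cp}
c_p=\log p\,\sum_\psi\overline\psi(p)\,
\frac1{2\pi i}\int_{(\beta)}G_\psi(w)p^{w-1}\,dw .
\end{equation}
By Cauchy's theorem this does not depend on $\beta$.

\begin{proposition}\label{A}
We have
\begin{equation}\label{cbound}
c_p\ll\|G\|\,p^{a-1/2}\log p .
\end{equation}
For each $\chi$ there is a function $K_\chi$, holomorphic in $V$ and linear in
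$G$, such that
\begin{align}
\sum_{p>p_0}c_p\chi(p)p^{-s}&=K_\chi(s)+G_\chi(s) &&(s\in U),\label{jump}\\
K_\chi(s)&\ll\|G\|(\log\fq)^\eta &&(s\in V).\label{Kbound}
\end{align}
\end{proposition}

\begin{proof}
The bound (\ref{cbound}) follows from (\ref{sum}) on letting $\beta$ decrease
to $\frac12+a$. For $\sigma>\frac12-b$ and $\sigma\ne\beta$ put
$$I_\beta(s)=\sum_\psi\frac1{2\pi i}\int_{(\beta)}
G_\psi(w)\,P(1+s-w;\chi,\psi)\,dw .$$
Here $\Re(1+s-w)>1-2b$, so Lemma \ref{P} applies. Also
$$\log\big(q_\chi q_\psi(3+|t-t'|)\big)\ll\log\fq(\chi,t)\,\log\fq(\psi,t').$$
Hence by (\ref{sum}) the function $I_\beta$ is holomorphic on each side of the
line $\sigma=\beta$, and
\begin{equation}\label{I}
I_\beta(s)\ll\|G\|\big((\log\fq)^\eta+|\sigma-\beta|^{-1}\big).
\end{equation}
For $\sigma>\beta$ the series for $P$ converges absolutely, and integration
term by term gives $I_\beta(s)=\sum_{p>p_0}c_p\chi(p)p^{-s}$.

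For $s\in V$ define $K_\chi(s)=I_\beta(s)$ with any $\beta>\sigma$. The choice
of $\beta$ does not matter, since the integrands have no pole other than
$w=s$. If $s\in U$, move the line to the left of $s$. Only the term
$\psi=\chi$ has a pole, and its residue is $-G_\chi(s)$. This proves
(\ref{jump}).

For $\sigma\le\frac12+\frac{a+b}2$ we get (\ref{Kbound}) from (\ref{I}) with
$\beta=\frac12+\frac{a+3b}4$. For the other $s\in V$ we use (\ref{jump}) and
then (\ref{I}) with $\beta=\frac12+\frac{3a+b}4$.
\end{proof}

\subsection{Solution of Problem B}
By (\ref{cbound}) we can fix $\rho\in(0,1]$ so that $\|G\|\le\rho$ implies
$|c_p|\le1$ for all $p>p_0$. For such $G$ put
$$M_\chi(s)=\sum_p\log H_p\big(\chi(p)p^{-s}\big)
+\sum_{p>p_0}r\big(c_p,\chi(p)p^{-s}\big).$$
Since $a<b<1/4$, we have
$$\sum_p\big(p^{-2+2a+2b}+p^{-2+a+3b}\big)(\log p)^2<\infty .$$
So Lemma \ref{W}, (\ref{H}) and (\ref{cbound}) show that $M_\chi$ is
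holomorphic and $O(1)$ in $\sigma>\frac12-b$. They also show that it changes
there by $O(\|G-\widetilde G\|)$ when $G$ is replaced by another
$\widetilde G$ of norm at most $\rho$. The product (\ref{L}) is
\begin{equation}\label{exp}
L(s,\chi)=\exp\Big(M_\chi(s)+\sum_{p>p_0}c_p\chi(p)p^{-s}\Big)
\qquad(\sigma>\tfrac12+a),
\end{equation}
with absolute convergence.

Put $E_\chi=M_\chi+K_\chi$, and define $B_\chi$ in $V$ by the second formula in
(\ref{form}). A tilde will mark the objects belonging to $\widetilde G$. In $V$
we have
\begin{equation}\label{E}
E_\chi\ll(\log\fq)^\eta,\qquad
E_\chi-\widetilde E_\chi\ll\|G-\widetilde G\|(\log\fq)^\eta .
\end{equation}

\begin{proposition}\label{B}
If $\kappa_0$ is sufficiently large, there is a $G$ with $\|G\|\le\rho$ such
that $L(s,\chi)=e^{E_\chi(s)}\Phi(B_\chi(s))$ in $U$ for every primitive $\chi$.
\end{proposition}

\begin{proof}
The map $s\mapsto1-\overline s$ preserves $V$ and $t$, so (\ref{E}) holds for
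$E_\chi^*$ as well. Since $\eta<1$, (\ref{par}) and (\ref{Y}) give for $s\in U$
$$B_\chi(s)\ll\fq^{-ma}\exp\big(O((\log\fq)^\eta)\big)\ll\fq^{-A-2\tau}.$$
From $|e^x-e^y|\le|x-y|\max(|e^x|,|e^y|)$ we get in the same way
$$B_\chi(s)-\widetilde B_\chi(s)\ll\|G-\widetilde G\|\,\fq^{-A-\tau}.$$
Recall that $\fq\ge\kappa_0^{1/D}$. For large $\kappa_0$ we therefore have
$|B_\chi|\le1/2$ in $U$. On the disc $|z|\le1/2$ the branch of $\log\Phi(z)$
which vanishes at $0$ has derivative at most $2k$ in modulus. Define
$$(\mathcal TG)_\chi=\log\Phi(B_\chi).$$
Then
$$\|\mathcal TG\|\ll\kappa_0^{-2\tau/D},\qquad
\|\mathcal TG-\mathcal T\widetilde G\|\ll\kappa_0^{-\tau/D}\|G-\widetilde G\| .$$
For large $\kappa_0$ the map $\mathcal T$ is thus a contraction of the closed
ball $\|G\|\le\rho$ into itself. Let $G$ be its fixed point. By (\ref{exp}) and
(\ref{jump}) we have
$L(s,\chi)=e^{E_\chi+G_\chi}=e^{E_\chi}\Phi(B_\chi)$ in $U$.
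\end{proof}

\begin{corollary}\label{C}
If $\kappa_0$ is sufficiently large, the function $L$ of Proposition \ref{B}
satisfies {\rm (F)} and {\rm (Z)} with degree $D$ and level $1$. The zeros of
its twists can be indexed so that, as $q+|\gamma_n|\to\infty$,
\begin{equation}\label{gaps}
(\gamma_{n+1}-\gamma_n)\,\frac{D\log\big(q(3+|\gamma_n|)\big)}{2\pi}=g_n+o(1).
\end{equation}
\end{corollary}

\begin{proof}
We drop $\chi$ from the notation. By (\ref{exp}), $L$ is holomorphic and
non-zero in $\sigma>\frac12+a$. The formula $L=e^E\Phi(B)$ continues it to $V$.
We have $BB^*=1$, so (\ref{Phi}) gives
$$L^*=e^{E^*}B^{-k}\Phi(B)=Y^{-k}e^E\Phi(B)=Y^{-k}L .$$
Thus $\Lambda(s)=\Gamma(s,\chi)L(s,\chi)$ is holomorphic in $\sigma>\frac12-b$
and satisfies $\Lambda=\epsilon_\chi\Lambda^*$ in $V$. By reflection it is
entire.

Put $b'=(a+b)/2$. By (\ref{Y}), (\ref{E}) and Cauchy's estimate,
\begin{equation}\label{Bprime}
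\frac{B'}{B}(s)=-m\log\fq+O\big((\log\fq)^\eta\big)
\qquad(|\sigma-\tfrac12|\le b').
\end{equation}
For large $\kappa_0$ the real part of this is at most $-1$. As $|B|=1$ on the
critical line, we get $|B|<1$ for $\frac12<\sigma\le\frac12+b'$, and there
$\Phi(B)\ne0$. So $\Lambda$ has no zeros in $\sigma>\frac12$, and by the
functional equation it has none in $\sigma<\frac12$. Moreover $L\ll\fq$ for
$\frac12\le\sigma\le\frac12+b'$, and $L\ll1$ further to the right. Hence
$\Lambda$ has order $1$.

Now fix $\kappa_0$ and the shifts, so that
$\log\fq=\log(q(3+|t|))+O(1)$. Write $B(\frac12+it)=e^{i\phi(t)}$ with $\phi$
real and smooth. Then $\phi'(t)=\Re\,(B'/B)(\frac12+it)\le-1$, so $\phi$ is a
decreasing bijection of $\mathbb R$. The zeros, with their multiplicities, are
the solutions of $\phi(\gamma_n)=\theta_n$ for $n\in\mathbb Z$. By the mean
value theorem
$$(\gamma_{n+1}-\gamma_n)\,|\phi'(t)|=2\pi g_n/k$$
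for some $t$ with $\gamma_n\le t\le\gamma_{n+1}\le\gamma_n+2\pi$. Since $mk=D$,
(\ref{gaps}) follows from (\ref{Bprime}).
\end{proof}

\section{Proof of the theorems}

We call $L$ \emph{the solution} for given $D$, $(g_n)$, $p_0$ and $H_p$ if it is
supplied by Corollary \ref{C}. In each choice below, $H_p$ is a rational
function with zeros and poles on the unit circle, of bounded degree, and
$H_p(x)=1+O(x^4)$ for $p>p_0$. So (\ref{H}) always holds.

\begin{proof}[Proof of Theorem \ref{pattern}]
Take $D=d$, $p_0=1$ and
\begin{equation}\label{Hp}
H_p(x)=(1-x^4)^{-1}(1-x^{D-4})^{-1},
\end{equation}
noting that $D>8$. Let $L_f$ be the solution. The factor $1-x^4$ cancels in
$H_p(x)W(c_p,x)$. The local roots are therefore the four numbers (\ref{roots})
and the $(d-4)$-th roots of unity, and (E) holds. Corollary \ref{C} gives the
rest.
\end{proof}

For the remaining proofs we have $\Theta=1/2$, so the condition on $D$ is
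$D>8k$. We take $p_0$ large in terms of $d$, as required in Lemma \ref{R}
below. By Deligne's theorem
$$L(s,\Delta)=\prod_pQ_p(p^{-s})^{-1},\qquad
Q_p(x)=(1-\alpha_px)(1-\overline{\alpha}_px),\qquad|\alpha_p|=1 .$$
For every primitive $\chi\bmod q$ the function
$$q^s\,\Gamma_{\mathbb R}(s+\tfrac{11}2)\,\Gamma_{\mathbb R}(s+\tfrac{13}2)\,
L(s,\Delta\otimes\chi)$$
is entire of order $1$ and has the functional equation in (F).

\begin{proof}[Proof of Theorem \ref{main}]
We take $k=1$ and $g_n=1$.

(i) Let $D=d-2\ge9$. Use (\ref{Hp}) for $p>p_0$, and $H_p(x)=Q_p(x)/(1-x^d)$ for
$p\le p_0$. Let $L$ be the solution and put
$$L_f(s)=L(s)\,L(s,\Delta).$$
Then (E), (F) and (Z) hold with degree $d$ and level $1$. The Euler factor at
$p\le p_0$ is $(1-p^{-ds})^{-1}$, and $\lambda_f(p)=\lambda_\Delta(p)+c_p$ for
$p>p_0$. So (R) follows from Lemma \ref{R}. Every non-trivial zero of
$L(s,\chi)$ is a zero of $L_f(s,\chi)$. Each gap of $L_f(s,\chi)$ therefore lies
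inside a gap of $L(s,\chi)$, and (\ref{gaps}) gives
$\overline{\delta}(f)\le d/D$.

(ii) Let $D=d+2$, with $\kappa_2(\chi)=11/2$ and $\kappa_3(\chi)=13/2$. Take
$$H_p(x)=(1-x^4)^{-1}\big(1-(\alpha_px)^4\big)^{-1}
\big(1-(\overline{\alpha}_px)^{d-6}\big)^{-1}\qquad(p>p_0),$$
and $H_p(x)=Q_p(x)^{-1}(1-x^d)^{-1}$ for $p\le p_0$. Let $L$ be the solution and
put
$$L_f(s)=L(s)/L(s,\Delta).$$
At every prime, $\alpha_p$ and $\overline\alpha_p$ are two of the $d+2$ local
roots of $L$. So $L_f$ satisfies (E). Two gamma factors cancel, and
$\Lambda_f(s,\chi)$ is the quotient of the two completed functions. It has a
functional equation of degree $d$, and its zeros and poles are on the critical
line. Now $\lambda_f(p)=-\lambda_\Delta(p)+c_p$ for $p>p_0$, and Lemma \ref{R}
gives (R) again. The zeros of $\Lambda_f(s,\chi)$ form a subsequence of the
simple zeros described in (\ref{gaps}). Hence $\underline{\delta}(f)\ge d/D$.
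\end{proof}

\begin{proof}[Proof of Theorem \ref{law}]
By the law of large numbers and a rescaling, there are $g_1,\dots,g_k\ge0$ with
mean $1$ whose distribution is within $\epsilon/2$ of $\nu$. Extend them
periodically. For $d>8k+2$ construct $L_f(s)=L(s)L(s,\Delta)$ as in (i), with
this sequence.

Put $Z=T\log(q(3+T))$. By (\ref{Bprime}), $L(s,\chi)$ has
$(1+o(1))(d-2)Z/2\pi$ ordinates in $[0,T]$ as $qT\to\infty$. The factor
$L(s,\Delta\otimes\chi)$ has $O(Z)$ ordinates in $[-2\pi,T+2\pi]$, with an
absolute constant. Inserting these disturbs a proportion $O(1/d)$ of the gaps.
Each undisturbed gap has normalized length $g_n\,d/(d-2)+o(1)$, where $n$ is
its index for $L(s,\chi)$. The theorem follows for large $d$.
\end{proof}

\section{Assumption R revisited}

It remains to verify (R). We include a second case, for use below. Let
$\chi_3$ be the non-trivial character modulo $3$, and let $\lambda_0(p)$ stand
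for either $\lambda_\Delta(p)$ or $\chi_3(p)$.

\begin{lem}\label{R}
Assume GRH. Let $p_0$ be sufficiently large in terms of $d$, and let the $c_p$
come from Proposition \ref{B} with $\Theta=1/2$ and $\kappa_0$ as in Corollary
\ref{C}. Suppose that $L_f$ satisfies {\rm (E)}, that its Euler factors at
$p\le p_0$ are $(1-p^{-ds})^{-1}$, and that
$\lambda_f(p)=\pm\lambda_0(p)+c_p$ for $p>p_0$, with a fixed sign. Then $L_f$
satisfies {\rm (R)}.
\end{lem}

\begin{proof}
Write $R(s)=\prod_pR_p(s)$. For $p\le p_0$ we have $R_p(s)=(1-p^{-ds})^{-1}$.
By (E), $|\lambda_f(p^j)|\le(j+1)^{d-1}$. So for $p>p_0$ and $\sigma\ge1/2$ we
have $|R_p(s)-1|\le1/2$ and
$$\log R_p(s)=|\lambda_f(p)|^2p^{-s}+O(p^{-2\sigma}).$$
Since $\lambda_0(p)$ is real,
\begin{equation}\label{square}
|\lambda_f(p)|^2=\lambda_0(p)^2\pm\lambda_0(p)(c_p+\overline{c}_p)+|c_p|^2 .
\end{equation}
By (\ref{cbound}) the series $\sum|c_p|^2p^{-s}$ converges absolutely for
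$\sigma>2a$, and $2a<1/2$.

We claim that $S(s)=\sum_{p>p_0}\lambda_0(p)c_pp^{-s}$ continues
holomorphically to $\sigma>1/2$. If $\lambda_0=\chi_3$, then
$S(s)=\log L(s,\chi_3)-M_{\chi_3}(s)$ by (\ref{exp}), and the claim follows from
Corollary \ref{C}. If $\lambda_0=\lambda_\Delta$, then (\ref{cp}) gives for
$\sigma>\beta$
$$S(s)=\sum_\psi\frac1{2\pi i}\int_{(\beta)}G_\psi(w)
\sum_{p>p_0}\frac{\lambda_\Delta(p)\overline\psi(p)\log p}{p^{1+s-w}}\,dw .$$
Put $z=1+s-w$. The inner sum differs from
$-L'/L(z,\Delta\otimes\overline\psi)$ by a function which is holomorphic and
bounded for $\Re z\ge3/4$. By GRH and \cite[Proposition 5.7]{IK} it continues to
that half-plane, where it is $O(\log(q_\psi(3+|\Im z|)))$. For $\sigma>1/2$ we
have $\Re z>1-b>3/4$, so the claim follows from (\ref{sum}).

The terms of (\ref{square}) with $\overline c_p$ contribute
$\pm\overline{S(\overline s)}$. We conclude that
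$$R(s)=R_0(s)\,e^{J(s)},$$
where $J$ is holomorphic in $\sigma>1/2$, and $R_0(s)$ is
$\zeta(s)L(s,\mathrm{sym}^2\Delta)$ or $\zeta(s)$ in the two cases. The only
pole of $R_0$ is a simple one at $s=1$. It has a standard zero-free region, and
$\sum_{p\le x}\lambda_0(p)^2(\log p)/p=\log x+O(1)$; see
\cite[Chapter 5]{IK}. Finally, (\ref{square}) and (\ref{cbound}) give
$|\lambda_f(p)|^2=\lambda_0(p)^2+O(p^{-1/4})$. This proves (R).
\end{proof}

We end with the example of level $3$ promised in Section 2.

\begin{corollary}
Assume the Riemann Hypothesis for Dirichlet L-functions, and let $d\ge10$.
There is an $L_f$ of degree $d$ and level $3$ which satisfies
{\rm (E), (F), (Z), (R)} and has
$$\overline{\delta}(f)\le\frac{d}{d-1}<\lambda_d .$$
\end{corollary}

\begin{proof}
Take $k=1$, $D=d-1$ and $p_0\ge3$ large. Use (\ref{Hp}) for $p>p_0$, and
$H_p(x)=(1-\chi_3(p)x)/(1-x^d)$ for $p\le p_0$. Let $L$ be the solution and put
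$$L_f(s)=L(s)\sum_{n\ge1}\chi_3(n)n^{-s}.$$
If $\chi\bmod q$ is primitive and $3\nmid q$, then $\chi\chi_3$ is primitive
modulo $3q$. So (E), (F) and (Z) hold with $N=3$. Lemma \ref{R} gives (R), and
this case of its proof does not involve $\Delta$. As before,
$\overline{\delta}(f)\le d/D$.

The function $\lambda-2\int_0^{\lambda/d}(\sin\pi v/\pi v)^2\,dv$ increases with
$\lambda$. The integrand exceeds $1/2$ for $0\le v\le1/9$, so the function is
less than $1$ at $\lambda=d/(d-1)$. Hence $d/(d-1)<\lambda_d$.
\end{proof}

To find large gaps one applies the asymptotic large sieve to the sequence
$\lambda_f(n)/\sqrt n$. This calls for cancellation against every character of
small modulus, whether or not the modulus is coprime to $N$. In the last
example the twist by $\chi_3$ has a pole at $s=1$, and the cancellation fails.
In Theorem \ref{main}(i) every twist is entire, and this difficulty does not
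arise.

\end{document}
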